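\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\LH}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Global totally geodesic foliations \\
and their limit sets}
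\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Godoy and Salvai proved that the smooth geodesic foliations of $\Hy^3$
correspond to the closed connected almost semidefinite surfaces in the space
of oriented geodesics, and that these surfaces are diffeomorphic to $\R^2$.
We extend the correspondence to totally geodesic foliations of any dimension
and any class $C^r$, $0\le r\le\infty$, of an arbitrary Hadamard manifold.
For $r\geq 1$ the space of leaves is diffeomorphic to a Euclidean space.

We then study whether this triviality persists at infinity. The
semi-nondegenerate geodesic foliations of $\Hy^n$ correspond to the
involutions of the ideal sphere that satisfy an explicit local condition.
For $n\le 4$, a homeomorphism of the closed ball takes each of them to the
foliation orthogonal to a hyperplane. This fails for $n=5$: we construct a
smooth semi-nondegenerate geodesic foliation of $\Hy^5$ whose limit set is
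not a manifold.
\end{abstract}

\section{Introduction}

\subsection{Totally geodesic foliations}

A foliation by geodesics can be regarded as a set $\M$ of points in the space
$\LH$ of all oriented geodesics, and one would like to recognize the sets that
arise in this way. Gluck and Warner \cite{GW} did so for the three sphere, in
both the continuous and the smooth categories, and Salvai \cite{Sa} for the
smooth line foliations of $\R^3$. For the hyperbolic space $\Hy^3$ the answer
is Theorem 3.2 of Godoy and Salvai \cite{GS}: the smooth foliations are given
by the closed connected surfaces which are \emph{almost semidefinite}, a
condition involving the two invariant neutral metrics of $\LH$. These
surfaces are diffeomorphic to $\R^2$.

One of those metrics is special to dimension three. We replace the condition
by one that makes sense in general: the variation field of a nonzero tangent
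vector of $\M$ has no zeros. With it, Theorem \ref{main} characterizes the
foliations of any Hadamard manifold by complete totally geodesic submanifolds
of any dimension. It also covers continuous foliations, which are not treated
in \cite{GS}. If the foliation has codimension $m$ and is at least $C^1$, its
space of leaves is diffeomorphic to $\R^m$, also when $m=4$.

Several related results are known. Foliations of $\Hy^n$ by hyperplanes go
back to Ferus \cite{Fe}, the foliations normal to surfaces with small
principal curvatures to Epstein \cite{Ep}, and a class of geodesic foliations
of $\Hy^n$ with space-like $\M$ is studied in \cite{GS2}. The closest later
work we know is that of Davalo \cite{Da}. He shows that families of
projective subspaces which locally fiber certain closed convex sets fiber
their interiors globally, assuming equivariance under a group acting
cocompactly on the parameter space. No group action is assumed here. Our
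proof combines the distance function used in \cite{Sa,GS} with a properness
argument in the style of Hadamard, as was done for foliations by tangent rays
in \cite{GHS}.

\subsection{Behavior at infinity}

By Theorem \ref{main}, all smooth geodesic foliations of $\Hy^n$ are
diffeomorphic to one another. A stronger statement would take the sphere at
infinity into account. Leaves with a common endpoint are an evident
obstruction, so the natural class to consider is that of the
\emph{semi-nondegenerate} foliations of \cite{GS}, whose two Gauss maps are
local diffeomorphisms. For smooth foliations of $\Hy^3$, these maps were
shown there to be one to one.

We prove in Theorem \ref{infinity} that, in every dimension, exchanging the
endpoints of the leaves defines an involution of the ideal sphere, and we
determine which involutions occur. We call the fixed set the \emph{limit set}
of the foliation. For $n\le4$ it is a tame sphere and the foliation is
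topologically standard on the closed ball. In particular, for $n=3$ the plane
$\M$ is the interior of a closed disk bounded by a Jordan curve at infinity.

Theorem \ref{wild} shows that this is false for $n=5$, where the limit set of
a smooth foliation need not be a manifold. The topology of the example is
modelled on Antoine's chains and Bing's dogbone space \cite{Bi1,Bi2,Dav}, and
the idea of realizing such spaces self-similarly in $\R^4$ is due to Semmes
\cite{Se}. The new point is to arrange the construction so that the geodesics
joining corresponding points of the involution foliate $\Hy^5$.

Two questions are left open. We do not decide whether there are nonstandard
examples for $n\ge6$. For foliations which are only continuous we prove that
$\M$ is a contractible manifold, but we identify it with $\R^m$ only for
$m\le2$ and for geodesic foliations of $\Hy^4$.

\section{Preliminaries}

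Let $N$ be a Hadamard manifold of dimension $n$. We fix $1\le k<n$ and
$r\in\{0,1,\dots,\infty\}$, and put $m=n-k$. A $C^0$ diffeomorphism means a
homeomorphism. Submanifolds are nonempty, embedded and without boundary.

By a \emph{$k$-plane} we mean an oriented complete connected totally geodesic
submanifold of $N$ of dimension $k$. Let $\LH$ be the set of $k$-planes. Let
$\G$ be the bundle of oriented $k$-dimensional subspaces of $TN$, let
$\Z\subset\G$ consist of those tangent to a $k$-plane, and let
$\Pi:\Z\to\LH$ be given by $\Pi(\xi)=\Exp(\xi)$. A \emph{$C^r$ foliation by
$k$-planes} is a partition of $N$ into $k$-planes whose field of tangent
spaces $V:N\to\G$ is of class $C^r$.

Fix $o\in N$ and let $\rho=d(o,\cdot)^2$. This function is smooth and proper,
with positive definite Hessian. So its restriction to $\ell\in\LH$ has
exactly one critical point $f(\ell)$, a nondegenerate minimum. We write
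\[
D(\ell)=\rho(f(\ell)),\qquad \iota(\ell)=T_{f(\ell)}\ell ,
\]
and identify $\LH$ with the subspace $\iota(\LH)$ of $\G$.

\begin{proposition}\label{basic}
The function $D:\LH\to\R$ is proper, and $\Pi$ is locally the restriction of
a smooth map from an open subset of $\G$ to $\G$.
\end{proposition}

\begin{proof}
We have $\xi\in\Z$ if and only if the second fundamental form of the
submanifold $\Exp(\xi)$ vanishes. Hence $\Z$ is closed in $\G$, and so is
$\iota(\LH)=\{\xi\in\Z: d\rho|_\xi=0\}$. Since $\G\to N$ and $\rho$ are
proper, so is $D$.

For $\xi\in\Z$, the function $\rho\circ\Exp|_\xi$ has a unique critical
point $v(\xi)$, which is nondegenerate. By the implicit function theorem, $v$
extends smoothly to a neighborhood in $\G$ of any point of $\Z$. Finally,
$\iota(\Pi(\xi))$ is the parallel transport of $\xi$ along
$t\mapsto\Exp(tv(\xi))$, $0\le t\le1$.
\end{proof}

A \emph{$C^r$ submanifold} of $\LH$ is a subset which is a $C^r$ submanifold
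of $\G$; for $r=0$ we only ask that it be a topological manifold. For
$N=\Hy^n$ this agrees with the usual smooth structure of $\LH$, since then
$\iota$ is a smooth section of the submersion $\Pi$.

Given such a submanifold $\M$, let $\E\to\M$ be the vector bundle with fiber
$\iota(\ell)$ over $\ell$. The $C^r$ map
\[
\ev:\E\to N,\qquad \ev(\ell,v)=\Exp(v),
\]
takes the fiber over $\ell$ diffeomorphically onto $\ell$. If $r\ge1$, each
$X\in T_\ell\M$ has a \emph{variation field} $J_X$ along $\ell$. Its value at
$\ev(\ell,v)$ is the component of $d\ev(\tilde X)$ normal to $\ell$, where
$\tilde X\in T_{(\ell,v)}\E$ is any lift of $X$. For $k=1$ it is the usual
orthogonal Jacobi field.

In $\Hy^n$ the zeros of $J_X$ are easy to find. In the hyperboloid model a
$k$-plane is cut out by a Lorentzian subspace $L\subset\R^{n,1}$, and
$T_\ell\LH=\operatorname{Hom}(L,L^\perp)$. For $k=1$, the Killing metric of
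$\LH$ has square norm $\|X\|_K=|J_X|^2-|J_X'|^2$. For a nonzero vector $\nu$
of a Euclidean space, $R_\nu$ denotes the reflection in $\nu^\perp$.

\begin{proposition}\label{zeros}
Let $N=\Hy^n$ and $0\ne X\in T_\ell\LH$.
\begin{enumerate}
\item The field $J_X$ has a zero if and only if $\ker X$ contains a timelike
vector.
\item If $k=1$, this happens if and only if $J_X\wedge J_X'=0$ and
$\|X\|_K<0$.
\item Let $k=1$. Suppose that in the upper half space model $\ell$ has
endpoints $x,x'\in\R^{n-1}$, and that $X$ moves them with velocities
$\xi,\xi'$. Then $J_X$ has a zero if and only if
$\xi'=-\lambda R_{x'-x}\,\xi$ for some $\lambda>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) holds because $J_X(p)=Xp$ for $p\in\ell$. For (b), in a parallel
frame we have $J_X(t)=\cosh t\,J_X(0)+\sinh t\,J_X'(0)$, which vanishes
exactly when $J_X(0)=-\tanh t\,J_X'(0)$.

For (c) we use the projective model $\{(y,z)\in\R^{n-1}\times\R: z>|y|^2\}$,
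in which $\ell$ is the chord from $(x,|x|^2)$ to $(x',|x'|^2)$. Put
$\nu=x'-x$. The field $J_X$ has a zero if and only if
\[
\lambda\,(\xi,2\langle x,\xi\rangle)+(\xi',2\langle x',\xi'\rangle)
=t\,(\nu,\langle\nu,x+x'\rangle)
\]
for some $\lambda>0$ and $t\in\R$. The first component says
$\xi'=t\nu-\lambda\xi$, and then the second says
$t|\nu|^2=2\lambda\langle\nu,\xi\rangle$.
\end{proof}

\section{Global totally geodesic foliations of Hadamard manifolds}

The following notion takes the place of almost semidefiniteness.

\begin{definition}
For $r\ge1$, a $C^r$ submanifold $\M$ of $\LH$ is \emph{nonfocal} if $J_X$
has no zeros whenever $0\ne X\in T\M$. For $r=0$ we require instead that each
point of $\M$ have a neighborhood in $\M$ whose elements are pairwise
disjoint subsets of $N$.
\end{definition}

\begin{theorem}\label{main}
Let $N$ be a Hadamard manifold, let $0\le r\le\infty$, and let $\M$ be a
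subset of $\LH$. The following are equivalent:
\begin{enumerate}
\item $\M$ is the set of leaves of a $C^r$ foliation of $N$ by $k$-planes.
\item $\M$ is a closed connected nonfocal $C^r$ submanifold of $\LH$ of
dimension $m=n-k$.
\end{enumerate}
In this case $\M$ is contractible and $N\to\M$ is a trivial $C^r$ bundle with
fiber $\R^k$. If $r\ge1$ or $m\le2$, then $\M$ is $C^r$ diffeomorphic to
$\R^m$.
\end{theorem}

\begin{lemma}\label{evaluation}
If $\M$ satisfies \emph{(b)}, then $\ev:\E\to N$ is a $C^r$ diffeomorphism.
\end{lemma}

\begin{proof}
The manifold $\E$ is connected and has dimension $n$. For $r\ge1$, being
nonfocal means that $d\ev$ is injective everywhere. For $r=0$ it implies that
$\ev$ is locally injective, and hence open by invariance of domain. In both
cases $\ev$ is a local $C^r$ diffeomorphism.

If $d(o,\ev(\ell,v))\le c$, then $D(\ell)\le c^2$ and $|v|\le2c$. Since $\M$
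is closed, Proposition \ref{basic} shows that $\ev$ is proper. So it is a
covering map, and $N$ is simply connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(b) $\Rightarrow$ (a) By the lemma, the elements of $\M$ partition $N$. The
tangent space to the leaf at $\ev(\ell,v)$ is the parallel transport of
$\iota(\ell)$ along $t\mapsto\Exp(tv)$. Thus $V\circ\ev$ is of class $C^r$,
and so is $V$.

\medskip

\noindent (a) $\Rightarrow$ (b) By Proposition \ref{basic}, the map
$P=\Pi\circ V$ is of class $C^r$. Its image $\M$ is connected. It is also
closed, because $\iota(\M)=V(N)\cap\iota(\LH)$ and $V$ is a continuous
section.

Let $x\in\ell_0\in\M$ and let $S$ be a small smooth $m$-disk transverse to
$\ell_0$ at $x$. For $\xi\in\G$ near $\iota(\ell_0)$, the implicit function
theorem gives a unique point $c(\xi)$ of $\Exp(\xi)\cap S$ near $x$, and it
depends smoothly on $\xi$. We have $c\circ P=\id$ on $S$ near $x$, and
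$P\circ c=\id$ on $\M$ near $\ell_0$. Hence $P|_S$ is a $C^r$ parametrization
of a neighborhood of $\ell_0$ in $\M$, and $\M$ is a $C^r$ submanifold of
dimension $m$.

For $r=0$ it is clearly nonfocal. If $r\ge1$ and $0\ne X\in T_{\ell_0}\M$,
then $dc(X)$ is a nonzero vector tangent to $S$, so its component $J_X(x)$
normal to $\ell_0$ is not zero. As $x$ was arbitrary, $\M$ is nonfocal.

\medskip

We now prove the remaining assertions. Since $\E\cong N$, the base $\M$ is
contractible and the bundle $\E$ is trivial. A contractible manifold of
dimension $m\le2$ is homeomorphic to $\R^m$.

Suppose that $r\ge1$ and give $\M$ a compatible smooth structure. The proper
function $D|_\M$ vanishes only at $\ell_o=P(o)$. If $\ell\ne\ell_o$, then
$D\circ P\le\rho$ on $N$, with equality at $x=f(\ell)\neq o$. Therefore
$d(D\circ P)_x=d\rho_x\ne0$, and $\ell$ is not a critical point of $D|_\M$.

Let $A\cong\R^m$ be a coordinate neighborhood of $\ell_o$, and take
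$\varepsilon>0$ with $\{D\le\varepsilon\}\subset A$. Given $c>\varepsilon$,
a partition of unity provides a smooth compactly supported vector field on
$\M$ along which $D$ has negative derivative on $\{\varepsilon\le D\le c\}$.
Its flow eventually takes $\{D\le c\}$ into $A$. So every compact subset of
$\M$ lies in an open subset diffeomorphic to $\R^m$. By the Brown--Stallings
lemma \cite{Mi}, a manifold with this property is diffeomorphic to $\R^m$.
\end{proof}

\begin{remark}
For geodesics of $\Hy^n$ and $r\ge1$, Proposition \ref{zeros} says that $\M$
is nonfocal if and only if, for all $X\in T\M$,
\[
J_X\wedge J_X'=0\quad\Longrightarrow\quad\|X\|_K\ge0 .
\]
For $n=3$ the left hand side means that $X$ is null for the cross product
metric. So the case $N=\Hy^3$, $k=1$, $r=\infty$ is Theorem 3.2 of \cite{GS}.
\end{remark}

\begin{remark}
The theorem also applies to foliations of the complex hyperbolic space by
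complex hyperplanes; compare the problem mentioned in
\cite[Section 1.2]{GS}. Such a hyperplane is $u^\perp$ for a positive line
$[u]$ in $\mathbb C^{d,1}$. A tangent vector at $[u]$ is a vector
$X\in u^\perp$, and $J_X$ vanishes at the negative lines of $u^\perp$
orthogonal to $X$. For $X\neq0$, such lines exist exactly when
$\langle X,X\rangle>0$. So the smooth foliations correspond to the closed
connected real surfaces in the manifold of positive lines on which the
induced metric is negative semidefinite.
\end{remark}

In the hyperbolic case we can also find the homotopy type of the space of
all foliations. The argument is the one given by Harrison \cite{Ha} for lines
in $\R^3$, applied to the Klein model.

\begin{proposition}\label{retract}
The space of $C^r$ foliations of $\Hy^n$ by $k$-planes, with the compact-open
$C^r$ topology, deformation retracts onto a copy of the Grassmannian of
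oriented $k$-dimensional subspaces of $\R^n$.
\end{proposition}

\begin{proof}
In the Klein ball $B$, a foliation is a $C^r$ map $V$ from $B$ to this
Grassmannian which is constant on $(x+V(x))\cap B$ for each $x$. The maps
$V_t(x)=V(tx)$, $0\le t\le1$, have the same property, and $V_0$ is constant.
\end{proof}

\section{Global semi-nondegenerate geodesic foliations of $\Hy^n$}

From now on $N=\Hy^n$ and $k=1$. We use the Klein ball $B$, with boundary
$\Sp^{n-1}$. The Gauss maps $\varphi^\pm:\LH\to\Sp^{n-1}$ assign to a geodesic
its forward and backward endpoints, and $(\varphi^-,\varphi^+)$ identifies
$\LH$ with the set of pairs of distinct points of $\Sp^{n-1}$.

\begin{definition}
A $C^r$ geodesic foliation is \emph{semi-nondegenerate} if
$\varphi^\pm:\M\to\Sp^{n-1}$ are local $C^r$ diffeomorphisms. Its \emph{limit
set} $K$ consists of the points of $\Sp^{n-1}$ which are not endpoints of
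leaves. The foliation is \emph{standard} if some homeomorphism of $\bar B$
takes its leaves onto the geodesics orthogonal to a hyperplane.

A continuous involution $\sigma\ne\id$ of $\Sp^{n-1}$ is \emph{$C^r$
admissible} if it is of class $C^r$ off its fixed set and the submanifold
$\{(x,\sigma x):\sigma x\ne x\}$ of $\LH$ is nonfocal.
\end{definition}

For $r\ge1$, by Proposition \ref{zeros} (c), the last condition reads as
follows in stereographic coordinates:
\begin{equation}\label{adm}
R_{\sigma x-x}\circ d\sigma_x\ \text{ has no negative eigenvalue whenever }
\sigma x\ne x .
\end{equation}

\begin{theorem}\label{infinity}
Let $n\ge2$ and $0\le r\le\infty$.
\begin{enumerate}
\item For a semi-nondegenerate $C^r$ geodesic foliation of $\Hy^n$, the Gauss
maps are $C^r$ diffeomorphisms onto disjoint open sets $U^\pm$, each of which
has frontier $K$.
\item Exchanging the endpoints of each leaf and fixing $K$ gives a bijection
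from these foliations, up to reversal of orientation, onto the $C^r$
admissible involutions of $\Sp^{n-1}$.
\item If $n\le4$, all these foliations are standard.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Define $E:\M\times[-1,1]\to\bar B$ by
\[
E(\ell,t)=\tfrac{1+t}{2}\,\varphi^+(\ell)+\tfrac{1-t}{2}\,\varphi^-(\ell).
\]
This is a locally injective continuous map between $n$-manifolds with
boundary, which preserves both the boundary and the interior. By invariance
of domain, applied to the doubles, it is open. If two distinct points had the
same image, the images of disjoint neighborhoods of them would meet in $B$.
This is impossible, since $E$ maps $\M\times(-1,1)$ bijectively onto $B$. So
$E$ is a homeomorphism onto $\bar B-K$. In particular, $\varphi^\pm$ are
injective and have disjoint images.

Suppose that $E(\ell_j,t_j)\to x\in K$. Then $\ell_j$ has no cluster point in
$\M$, and hence none in $\LH$. Thus the Euclidean length of $\ell_j$ tends to
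zero, and we get
\begin{equation}\label{small}
E(\ell_j,t_j)\to x\in K\quad\Longrightarrow\quad\varphi^\pm(\ell_j)\to x .
\end{equation}
Every point of $K$ is a limit of points of $B$, so $K$ is the frontier of
both $U^+$ and $U^-$.

\medskip

\noindent (b) The involution $\sigma$ associated with a foliation is of class
$C^r$ off $K$ by (a), and continuous by (\ref{small}). Its graph off $K$ is
the disjoint union of $\M$ and its reversal, so $\sigma$ is admissible and
determines the foliation up to orientation.

Conversely, let $\sigma$ be admissible, let $U$ be a component of the
complement of its fixed set, and let $\M=\{(x,\sigma x):x\in U\}$. Since
$\sigma$ is continuous and fixes the frontier of $U$, the set $\M$ is closed
in $\LH$. By Theorem \ref{main} it defines a foliation, which is
semi-nondegenerate. By (a), $U\cup\sigma U$ is dense, so there are no other
components. Hence $\sigma$ is the involution of this foliation.

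\medskip

\noindent (c) We first show that $\bar U^+$ is a closed ball with boundary
$K$. This is clear for $n=2$. For $n=3,4$ we use Smith's theorem \cite{Sm}:
the fixed set of a nontrivial continuous involution of $\Sp^2$ or $\Sp^3$ is
empty or a topological sphere of smaller dimension. Since $K$ separates, it
is a sphere of dimension $n-2$. For $n=3$ the claim follows from the
Schoenflies theorem.

Let $n=4$. By Bing's theorem \cite{Bi3}, a $2$-sphere in $\Sp^3$ is tame, and
so bounds two closed balls, if its complement is uniformly locally simply
connected. Define $\pi:\bar B\to\bar U^+$ by $\pi(E(\ell,t))=\varphi^+(\ell)$
and $\pi|_K=\id$. It is a continuous retraction by (\ref{small}). Given a
loop in $U^+$ close to $x\in K$, take the cone over it with vertex at a point
of $B$ close to $x$. The cone misses $K$, so its image under $\pi$ contracts
the loop in $U^+$, close to $x$. The same holds for $U^-$. By compactness,
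Bing's hypothesis is satisfied.

Now the map
\[
\bar U^+\times[-1,1]\to\bar B,\qquad
(x,t)\mapsto\tfrac{1+t}{2}\,x+\tfrac{1-t}{2}\,\sigma x,
\]
is a quotient map whose only identifications collapse the segments
$\{x\}\times[-1,1]$ with $x\in K$. The foliation orthogonal to a hyperplane
has the same description, with a hemisphere in place of $\bar U^+$. Any
homeomorphism of $\bar U^+$ onto the hemisphere therefore induces the
required homeomorphism of $\bar B$.
\end{proof}

\begin{corollary}
The space of leaves of every continuous geodesic foliation of $\Hy^4$ is
homeomorphic to $\R^3$.
\end{corollary}

\begin{proof}
For $0<t<1$, the foliation $V_t$ in the proof of Proposition \ref{retract}
has injective Gauss maps, so it is semi-nondegenerate. Its space of leaves is
homeomorphic to the open set of leaves of $V$ that meet $tB$, and it is an
open $3$-cell by Theorem \ref{infinity}. An increasing union of open
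$3$-cells is an open $3$-cell \cite{Br}.
\end{proof}

\section{A nonstandard geodesic foliation of $\Hy^5$}

In this section we show that Theorem \ref{infinity} (c) fails in the next
dimension.

\begin{theorem}\label{wild}
There is a smooth semi-nondegenerate geodesic foliation of $\Hy^5$ whose
limit set is not a topological manifold. In particular, it is not standard.
\end{theorem}

We construct a neighborhood $T$ of a graph in $\R^3$ containing nine copies
of itself, hooked to one another by straight fingers. Then we raise the
copies to nine different heights in $\R^4$, withdrawing the fingers on the
way. Because the fingers are straight, the resulting hypersurface is the
fixed set of an admissible involution. Finally we iterate.

\medskip

Choose $p_1,\dots,p_9\in\R^3$, no four of them coplanar, and let $\Gamma$ be
the complete graph on these vertices, with straight edges. Put
$u_{ab}=p_b-p_a$. Choose rotations $A_1,\dots,A_9$ and let
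$\Gamma_v=A_v\Gamma$. No two edges of $\Gamma$ are parallel. So for generic
rotations, any three distinct edges, one or two of them from $\Gamma$ and the
rest from $\Gamma_1,\dots,\Gamma_9$, have independent directions.

An \emph{index} is a quadruple $i=(a,b,e,e')$, where $1\le a<b\le9$, $e$ is an
edge of $\Gamma_a$ and $e'$ is an edge of $\Gamma_b$. Whenever an index is
under discussion, $a,b,e,e'$ denote its entries. We choose points $x_i\in e$
and $x_i'\in e'$ with the following properties.
\begin{itemize}
\item[(G1)] For each $v$, the lines $x_i+\R u_{ab}$ with $a=v$ and
$x_i'+\R u_{ab}$ with $b=v$ are pairwise disjoint, and each meets only one
edge of $\Gamma_v$.
\item[(G2)] If $i\ne j$ have the same $a$ and $b$, then
$\det(u_{ab},\,x_i-x_j,\,x_i'-x_j')\ne0$.
\end{itemize}
A generic choice works. Indeed, a failure forces either two of the points to
coincide or a determinant to vanish, and by the choice of the rotations each
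such determinant is a nonzero polynomial in the points. For small $\mu>0$ put
\[
g_v(y)=p_v+\mu A_vy,\qquad
\alpha_i(t)=(1-t)(p_a+\mu x_i)+t(p_b+\mu x_i').
\]

\begin{lemma}\label{apart}
There is $c>0$ such that, for all small $\mu$, each segment
$\alpha_i([-1,2])$ is at distance at least $c\mu$ from the other such
segments, and from all edges of the graphs $g_v(\Gamma)$ except $p_a+\mu e$
and $p_b+\mu e'$.
\end{lemma}

\begin{proof}
Otherwise there are a sequence $\mu\to0$ and pairs of points at distance
$o(\mu)$ on a fixed offending pair of segments. If along a subsequence the
points stay within $O(\mu)$ of some $p_v$, magnifying by $1/\mu$ contradicts
(G1). If not, they lie on segments $\alpha_i$ and $\alpha_j$ with the same
$a$ and $b$, because the lines spanned by the edges of $\Gamma$ meet only at
vertices. Along a subsequence, their parameters have a common limit $t$.
Projecting along $u_{ab}$ and magnifying by $1/\mu$, we obtain
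$(1-t)(x_i-x_j)+t(x_i'-x_j')\in\R u_{ab}$, contrary to (G2).
\end{proof}

Let $\hat e,\hat e'$ be unit vectors along $e,e'$, and define affine
coordinates by
\[
\Lambda_i(u_1,u_2,u_3)=\alpha_i(u_3)+\tfrac{c\mu}{10}\,(u_1\hat e+u_2\hat e').
\]
Since $\hat e,\hat e',u_{ab}$ are independent, there is a constant $c'$ such
that, for all small $\mu$, a displacement of length $\theta\mu$ changes $u_1$
and $u_2$ by at most $c'\theta$, and $u_3$ by at most $c'\theta\mu$.

Fix $\theta>0$ with $\theta<c/2$ and $c'\theta<1/4$, and let $T$ be the
closed $\theta$-neighborhood of $\Gamma$. We take $\theta$ so small that for
each triangle $C$ of $\Gamma$ there is a smooth solid torus
$Y_C^0\subset\Int T$ whose interior contains the $\theta/2$-neighborhood of
$C$, and whose fundamental group is generated by $C$. Fix $\tau\in(0,1)$ with
$\tau\operatorname{diam}\Gamma<\theta/4$, and let
\begin{gather*}
Q=[-1,1]^2\times[-\tau,1+\tau],\qquad Q_i=\Lambda_i(Q),\\
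Z=\{u\in Q:|u_2|\le\tfrac14,\ |u_3|\le\tfrac\tau8\},\qquad
Z'=\{u\in Q:|u_1|\le\tfrac14,\ |u_3-1|\le\tfrac\tau8\}.
\end{gather*}
For all small $\mu$, the sets $g_v(T)$ are pairwise disjoint and lie within
$\theta/2$ of $p_v$, and $Q_i$ lies within $\theta/2$ of the edge
$[p_a,p_b]$. By Lemma \ref{apart}, the boxes $Q_i$ are pairwise disjoint and
\begin{equation}\label{boxes}
g_a(T)\cap Q_i\subset\Lambda_i(Z),\quad
g_b(T)\cap Q_i\subset\Lambda_i(Z'),\quad
g_v(T)\cap Q_i=\emptyset\ \ (v\ne a,b).
\end{equation}
The edges $p_a+\mu e$ and $p_b+\mu e'$ cross $Q_i$ along the lines
$\{u_2=u_3=0\}$ and $\{u_1=0,\,u_3=1\}$, respectively.

Fix a diffeomorphism $F$ of $Q$, independent of $\mu$, which is the identity
near $\partial Q$, changes only $u_3$, and adds $1+\tau/2$ to $u_3$ on
$Z\cap\{|u_1|\le1/4\}$. Then $F(Z)\cap Z'=\emptyset$. The linear isotopy from
the identity to $F$ moves the first of the two lines across the second
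exactly once, transversely. Let $F_i=\Lambda_iF\Lambda_i^{-1}$, extended to
$\R^3$ by the identity. These maps have disjoint supports. We define
\[
\Phi_v=\Big(\prod_{i:\,a=v}F_i\Big)\circ g_v,\qquad X_v=\Phi_v(T).
\]
By (\ref{boxes}), $X_1,\dots,X_9$ are pairwise disjoint subsets of $\Int T$.
The next lemma says that any three of them form a chain.

\begin{lemma}\label{chain}
There are smooth solid tori $Y_C\subset\Int T$, one for each triangle $C$ of
$\Gamma$, with cores homotopic to $C$ in $T$, having the following property.
Given $C$, choose any triangle $C_v$ for each vertex $v$ of $C$, and let $Y'$
be the union of the three tori $\Phi_v(Y_{C_v})$. Then $Y'\subset\Int Y_C$,
and
\begin{enumerate}
\item each component of $\partial Y'$ is $\pi_1$-injective in
$\R^3-\Int Y'$;
\item $\partial Y_C$ is $\pi_1$-injective in $Y_C-\Int Y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F^C$ be the product of the $F_i$ such that $a$ is a vertex of $C$ and
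$b$ is not, and put $Y_C=F^C(Y_C^0)$. We apply $(F^C)^{-1}$ to the whole
configuration. Then $Y_C$ becomes $Y_C^0$, and for each vertex $v$ of $C$ the
set $X_v$ becomes the image of $g_v(T)$ under those $F_i$ with $a=v$ and $b$
in $C$. The corresponding boxes lie in $\Int Y_C^0$, which proves the
inclusion.

Within these three disjoint sets, the cores of $Y'$ are homotopic to the
curves obtained from the triangles $g_v(C_v)$ by the linear isotopies in
those boxes. The triangles start in disjoint balls. During the isotopies any
two of them cross exactly nine times, once for each pair of edges. So any two
cores have odd linking number. Consequently, linking numbers with the three
cores define an injective homomorphism from the first homology group of each
component of $\partial Y'$ to $\mathbb Z^3$. This proves (a).

Now lift the isotopies to the universal cover of $\Int Y_C^0$, which is
diffeomorphic to $\R^3$. The cores lift to closed curves $c_j$,
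$j\in\mathbb Z$, one for each vertex of the lift of $C$. By the same count,
$c_j$ and $c_{j+1}$ have odd linking number.

If (b) failed, the loop theorem \cite{He} would give an embedded disk in the
solid torus, missing the cores, with essential boundary on its boundary
torus. This is a meridian disk, so the three cores would lie in the
complementary open ball. The lifts of this ball are disjoint and each
contains exactly three of the $c_j$. But linked curves cannot lie in disjoint
balls, so all the $c_j$ lie in the same lift, a contradiction.
\end{proof}

We write the points of $\R^4$ as $(y,s)\in\R^3\times\R$, and put
\[
R_0(y,s)=(y,-s),\qquad W=T\times[-10,10],\qquad G_v(y,s)=(g_v(y),v+\mu s).
\]
For each of the Euclidean metrics $\varepsilon^2|dy|^2+ds^2$, the map $R_0$
is an orthogonal reflection and the $G_v$ are similarities of ratio $\mu$.
For small $\mu$, the sets $G_v(W)$ are disjoint and lie in $\Int W$.

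\begin{lemma}\label{tower}
For small enough $\mu$, there are $\varepsilon>0$ and a diffeomorphism $\Psi$
of $\R^4$, with compact support in $\Int W$, such that:
\begin{enumerate}
\item $\Psi(\Phi_v(y),h)=(g_v(y),v+h)$ for all $y\in T$ and $|h|\le10\mu$;
\item $\sigma_1=\Psi R_0\Psi^{-1}$ satisfies \emph{(\ref{adm})} for the metric
$\varepsilon^2|dy|^2+ds^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
First we construct an isotopy that withdraws the fingers. Write
$F^{-1}(u)=u+(0,0,w(u))$. Since $1+\partial_3w>0$, there is
$\eta\in(0,1/10)$ such that $1+t\,\partial_3w>0$ on $Q$ for all
$t\in[-3\eta,1+3\eta]$. For each pair $a<b$ take a smooth function
$\beta:\R\to[-3\eta,1+3\eta]$, supported in $(0,10)$, with
\[
\beta(s)=\frac{b-s}{b-a}\qquad\text{for } s\in[a-2\eta,b+2\eta].
\]
Let $\chi,\chi'$ be smooth functions on $Q$ with disjoint supports, equal to
$1$ on $F(Z)$ and on $Z'$, respectively. Let $\kappa$ be a smooth function
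supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. For $0<\delta<\eta/4$ put
\[
\tilde\beta(u,s)=\beta(s)
+\chi(u)\,\kappa\!\left(\tfrac{s-a}{\delta}\right)(1-\beta(s))
-\chi'(u)\,\kappa\!\left(\tfrac{s-b}{\delta}\right)\beta(s).
\]
The difference $\tilde\beta-\beta$ and its first derivatives in $u$ are
$O(\delta)$. So we can fix $\delta$ such that $1+\partial_3(\tilde\beta w)>0$
everywhere, for all $a<b$. This choice does not depend on $\mu$, and we now
require $10\mu\le\delta$.

Define diffeomorphisms $H_s$ of $\R^3$ by
\[
H_s(\Lambda_i(u))=\Lambda_i\big(u+(0,0,\tilde\beta(u,s)w(u))\big)
\]
on each $Q_i$, and by the identity elsewhere. By (\ref{boxes}),
\begin{equation}\label{withdraw}
H_s\circ\Phi_v=g_v\ \text{ on }T\qquad\text{for }|s-v|\le\delta .
\end{equation}
In the coordinates $\Lambda_i$ all the matrices $dH_s$ are lower triangular
with positive diagonal. Hence
\begin{equation}\label{triangular}
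(dH_{s'})_y+\lambda\,(dH_s)_y\ \text{ is invertible for all }y,s,s'
\text{ and }\lambda>0 .
\end{equation}

Next we choose the heights. Let $P_v$ be the union of $X_v$, the sets
$\Lambda_i(\supp\chi)$ with $a=v$, and the sets $\Lambda_i(\supp\chi')$ with
$b=v$. These are disjoint compact subsets of $\Int T$, and $P_v$ meets $Q_i$
only if $v\in\{a,b\}$. For $a<b$ fix a diffeomorphism $S_{ab}$ of $\R$,
supported in $(-10,10)$, with $S_{ab}(-1)=a-\eta$ and $S_{ab}(1)=b+\eta$.
There is a smooth function $S(y,h)$ such that:
\begin{itemize}
\item[(S1)] $\partial_hS>0$, and $S(y,h)=h$ outside a compact subset of
$\Int W$;
\item[(S2)] $S(y,h)=v+h$ for $y$ near $P_v$ and $|h|\le3\delta$;
\item[(S3)] $S(y,h)=S_{ab}(h)$ for $y$ near $Q_i$ and $|h|\ge1$.
\end{itemize}
Indeed, since $3\delta<\eta$, near any given $y$ the conditions can be met by
a function of $h$ alone. They are convex conditions, so these functions can
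be patched by a partition of unity in $y$. We set
\[
\Psi(y,h)=\big(H_{S(y,h)}(y),\,S(y,h)\big).
\]
This is a diffeomorphism with compact support in $\Int W$, and (a) follows
from (S2) and (\ref{withdraw}).

To prove (b), put $x=\Psi(y,-h)$ and $x'=\Psi(y,h)=\sigma_1x$. The vector
$\nu=(x'-x)/2h$ extends continuously to $h=0$ as $\partial_h\Psi$, and its
last component is always positive. So the reflection $R_\nu^\varepsilon$ for
the form $\varepsilon^2|dy|^2+ds^2$ is defined also for $\varepsilon=0$, and
\[
L_\varepsilon(y,h)=R_\nu^\varepsilon\circ(d\sigma_1)_x
\]
is an invertible matrix depending continuously on $(\varepsilon,y,h)$. It is
the identity for $(y,h)\notin W$. Having no eigenvalue in $(-\infty,0]$ is an
open condition and $W$ is compact. Thus it suffices to show that $L_0(y,h)$
never has a negative eigenvalue.

If $h=0$, both factors of $L_0$ send $\nu$ to $-\nu$ and induce the identity
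on $\R^4/\R\nu$. So the only eigenvalue is $1$.

Let $h\ne0$, put $s=S(y,-h)$ and $s'=S(y,h)$, and let $z\in\R^3$ be such that
$\nu$ is parallel to $(z,1)$. A variation $(\dot y,\dot h)$ gives velocities
$(\zeta,\dot s)$ of $x$ and $(\zeta',\dot s')$ of $x'$. Suppose that
$(\zeta',\dot s')=-\lambda R_\nu^0(\zeta,\dot s)$ with $\lambda>0$, that is,
\begin{equation}\label{focal}
\dot s'=\lambda\dot s,\qquad \zeta'-\dot s'z=-\lambda(\zeta-\dot sz).
\end{equation}
We must show that $\dot y=0$ and $\dot h=0$. There are two cases.

Suppose first that $y\in Q_i$ and that either $|h|>1$, or
$y\in P_a\cup P_b$ and $|h|\le2\delta$. By (S2) and (S3), $\partial_yS$
vanishes at $(y,\pm h)$, so
\begin{equation}\label{heights}
\dot s=-\partial_hS(y,-h)\,\dot h,\qquad \dot s'=\partial_hS(y,h)\,\dot h .
\end{equation}
The first equation in (\ref{focal}) gives $\dot h=0$. The second then reads
$(dH_{s'}+\lambda\,dH_s)\dot y=0$, and $\dot y=0$ by (\ref{triangular}).

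In the remaining case there are smooth maps $z_0,z_1$ such that
\[
H_t(\bar y)=z_0(\bar y)+t\,z_1(\bar y)
\]
for all $(\bar y,t)$ near $(y,s)$ or near $(y,s')$. This is obvious if $y$
lies in no box. If $y\in Q_i$, then $|h|\le1$, so $s,s'\in[a-\eta,b+\eta]$,
where $\beta$ is affine. Moreover $\tilde\beta=\beta$ near both points: if
$y\in P_v$ with $v\in\{a,b\}$, then $|h|>2\delta$, so $|s-v|$ and $|s'-v|$
exceed $2\delta$ by (S1) and (S2). It follows that $z=z_1(y)$ and
\[
\zeta-\dot sz=dH_s(\dot y),\qquad \zeta'-\dot s'z=dH_{s'}(\dot y).
\]
By (\ref{focal}) and (\ref{triangular}), $\dot y=0$. Then (\ref{heights})
holds, and $\dot h=0$ as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wild}]
We regard $\R^4\cup\{\infty\}$, with the metric of Lemma \ref{tower}, as the
ideal boundary of $\Hy^5$. For a word $\omega=v_1\cdots v_j$ in the letters
$1,\dots,9$, of length $|\omega|=j\ge0$, put
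\[
G_\omega=G_{v_1}\cdots G_{v_j},\quad \Phi_\omega=\Phi_{v_1}\cdots\Phi_{v_j},
\quad W_\omega=G_\omega(W),\quad X_\omega=\Phi_\omega(T).
\]
Let $\Theta_j$ be equal to $G_\omega\Psi G_\omega^{-1}$ on each $W_\omega$
with $|\omega|=j$, and to the identity elsewhere. Starting with
$\sigma_0=R_0$ and $q_0(y)=(y,0)$, define
\[
\sigma_{j+1}=\Theta_j\sigma_j\Theta_j^{-1},\qquad q_{j+1}=\Theta_j\circ q_j .
\]
So $q_j$ is a diffeomorphism of $\R^3$ onto the fixed set $K_j\subset\R^4$ of
the smooth involution $\sigma_j$. By induction, Lemma \ref{tower} (a) gives,
for $|\omega|=j$,
\begin{equation}\label{plateau}
\sigma_j=G_\omega R_0G_\omega^{-1}\ \text{ on }W_\omega,\qquad
q_j(\Phi_\omega(y))=G_\omega(y,0)\ \text{ for }y\in T .
\end{equation}
Hence $\sigma_{j+1}=G_\omega\sigma_1G_\omega^{-1}$ on these sets $W_\omega$,
and $\sigma_{j+1}=\sigma_j$ elsewhere. Since (\ref{adm}) is invariant under
similarities, every $\sigma_j$ satisfies it.

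The diameters of the $W_\omega$ decrease geometrically, so the $\sigma_j$
converge uniformly to a continuous involution $\sigma$, which we extend by
$\sigma(\infty)=\infty$. It fixes the Cantor set
$\bigcap_j\bigcup_{|\omega|=j}W_\omega$, and near any other point of $\R^4$
it coincides with some $\sigma_j$. Thus $\sigma$ is $C^\infty$ admissible. By
Theorem \ref{infinity}, it defines a smooth semi-nondegenerate foliation of
$\Hy^5$ whose limit set is its fixed set. Let $K'$ be this set with $\infty$
removed.

The $q_j$ converge uniformly to a continuous map $q:\R^3\to K'$. We also need
maps in the opposite direction. Outside the interiors of the $W_\omega$ with
$|\omega|=j$, the sets $K'$ and $K_j$ coincide, and there we put
$\pi_j=q_j^{-1}$. On $K'\cap W_\omega$ we put
$\pi_j(G_\omega(y,s))=\Phi_\omega(y)$. By (\ref{plateau}), this defines a
continuous map $\pi_j:K'\to\R^3$ with
\begin{equation}\label{preimage}
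\pi_j^{-1}(X_\omega)=K'\cap W_\omega\qquad(|\omega|=j).
\end{equation}
Let $\Omega=\R^3-\bigcup_vX_v$. For $j\ge1$ we have $q=q_j$ on $\Omega$, so
$q$ maps $\Omega$ homeomorphically onto the open subset $K'-\bigcup_vW_v$ of
$K'$, with inverse $\pi_j$.

For each $v$ and each triangle $C$, the cycle $\Phi_v(C)$ is nonzero in
$H_1(X_v;\mathbb Q)$, since by the proof of Lemma \ref{chain} it links a
curve outside $X_v$. By Alexander duality, there is a loop $\gamma_{v,C}$ in
$\Omega$ having nonzero linking number with it. Contracting these loops in
$\R^3$ and applying $q$, we get a map $\Delta\to K'$, where $\Delta$ is a
finite disjoint union of disks $\Delta_{v,C}$, whose boundary values are the
loops $q\circ\gamma_{v,C}$.

Suppose that the limit set is a manifold. The component of $K'$ containing
$q(\R^3)$ then has dimension three, so it can be triangulated \cite{Mo}. Four
$2$-dimensional polyhedra in general position in a $3$-manifold have no
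common point. Hence our map has approximations $d_1,\dots,d_4:\Delta\to K'$
such that no point belongs to all four images, and whose boundary loops are
homotopic in $q(\Omega)$ to the original ones. By compactness, there is
$j\ge1$ such that no $W_\omega$ with $|\omega|=j$ meets all four images.

Give each word $\omega$ of length $j$ a color $l\in\{1,2,3,4\}$ such that
$d_l(\Delta)$ misses $W_\omega$. Then color the shorter words by descending
induction: $\omega$ receives a color shared by at least three of the nine
words $\omega v$. Let $l$ be the color of the empty word. Starting from it,
select for each selected word $\omega$ of length less than $j$ three words
$\omega v$ of color $l$, and let $C_\omega$ be the triangle with these three
vertices $v$. For the selected words of length $j$, let $C_\omega$ be any
triangle. For $1\le t\le j$ put
\[
\Omega_t=\R^3-\bigcup\big\{\Int\Phi_\omega(Y_{C_\omega}):
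\omega\text{ selected},\ |\omega|=t\big\}.
\]
We obtain $\Omega_{t+1}$ from $\Omega_t$ by attaching to each boundary torus
the image under $\Phi_\omega$ of a piece $Y_C-\Int Y'$ as in Lemma
\ref{chain}. By that lemma, each of these tori is $\pi_1$-injective on both
sides. By van Kampen's theorem, and since the factors of an amalgamated
product embed in it, $\pi_1(\Omega_1)\to\pi_1(\Omega_j)$ is injective.

Take a selected word $v$ of length one. The loop $\gamma_{v,C_v}$ links the
core of $\Phi_v(Y_{C_v})$, so it is essential in $\Omega_1$, and hence in
$\Omega_j$. On the other hand, by (\ref{preimage}), $\pi_j\circ d_l$ maps the
disk $\Delta_{v,C_v}$ into $\Omega_j$, and its boundary loop is homotopic to
$\gamma_{v,C_v}$ in $\Omega\subset\Omega_j$. This contradiction shows that
the limit set is not a manifold. The limit set of a standard foliation is a
sphere, so the foliation is not standard.
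\end{proof}

\begin{thebibliography}{99}

\bibitem{Bi1} R. H. Bing, \emph{A decomposition of $E^3$ into points and tame
arcs such that the decomposition space is topologically different from
$E^3$}, Ann. of Math. \textbf{65} (1957), 484--500.

\bibitem{Bi2} R. H. Bing, \emph{The cartesian product of a certain
nonmanifold and a line is $E^4$}, Ann. of Math. \textbf{70} (1959), 399--412.

\bibitem{Bi3} R. H. Bing, \emph{A surface is tame if its complement is
1-ULC}, Trans. Amer. Math. Soc. \textbf{101} (1961), 294--305.

\bibitem{Br} M. Brown, \emph{The monotone union of open $n$-cells is an open
$n$-cell}, Proc. Amer. Math. Soc. \textbf{12} (1961), 812--814.

\bibitem{Da} C. Davalo, \emph{Geometric structures for maximal
representations and pencils}, arXiv:2407.01254.

\bibitem{Dav} R. J. Daverman, \emph{Decompositions of manifolds}, Academic
Press, 1986.

\bibitem{Ep} C. L. Epstein, \emph{Envelopes of horospheres and Weingarten
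surfaces in hyperbolic 3-space}, preprint, 1984.

\bibitem{Fe} D. Ferus, \emph{On isometric immersions between hyperbolic
spaces}, Math. Ann. \textbf{205} (1973), 193--200.

\bibitem{GW} H. Gluck and F. Warner, \emph{Great circle fibrations of the
three-sphere}, Duke Math. J. \textbf{50} (1983), 107--132.

\bibitem{GHS} Y. Godoy, M. Harrison and M. Salvai, \emph{Tangent ray
foliations and their associated outer billiards}, arXiv:2205.04443.

\bibitem{GS} Y. Godoy and M. Salvai, \emph{Global smooth geodesic foliations
of the hyperbolic space}, arXiv:1411.5701.

\bibitem{GS2} Y. Godoy and M. Salvai, \emph{Calibrated geodesic foliations of
hyperbolic space}, Proc. Amer. Math. Soc. \textbf{144} (2016), 359--367.

\bibitem{Ha} M. Harrison, \emph{Fibrations of $\R^3$ by oriented lines},
arXiv:1911.06804.

\bibitem{He} J. Hempel, \emph{3-manifolds}, Ann. of Math. Studies 86,
Princeton University Press, 1976.

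\bibitem{Mi} J. Milnor, \emph{Differential topology}, Lectures on Modern
Mathematics, Vol. II, Wiley, 1964, 165--183.

\bibitem{Mo} E. E. Moise, \emph{Geometric topology in dimensions 2 and 3},
Springer, 1977.

\bibitem{Sa} M. Salvai, \emph{Global smooth fibrations of $\R^3$ by oriented
lines}, Bull. London Math. Soc. \textbf{41} (2009), 155--163.

\bibitem{Se} S. Semmes, \emph{Good metric spaces without good
parameterizations}, Rev. Mat. Iberoamericana \textbf{12} (1996), 187--275.

\bibitem{Sm} P. A. Smith, \emph{Transformations of finite period. II}, Ann.
of Math. \textbf{40} (1939), 690--711.

\end{thebibliography}

\end{document}
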